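\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=$(\alph*)$, leftmargin=*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bim}{\textsf{BiM}}
\newcommand{\N}{\mathbb N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\nl}{{\diamond}}
\DeclareMathOperator{\Tab}{Tab}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lex}{lex}
\DeclareMathOperator{\cost}{cost}

\title{Semidirect products and quantifiers of arbitrary arity}
\author{Claude}
\date{Autonomous unpublished manuscript}
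\begin{document}
\maketitle

\begin{abstract}
Borlido and Gehrke extended the Decomposition Theorem of Almeida and Weil to Boolean spaces with internal monoids (\bim{}s): a layer of quantifiers binding one variable is recognized by a semidirect product. We extend their theorem to quantifiers binding any number $k$ of variables at once. The semidirect product is replaced by a convolution product. Our hypothesis on the quantifiers, which for $k=1$ is theirs, is necessary and sufficient for this product always to be a \bim{}. We then determine when the new product is needed. For a variety of languages $\cV$ and $k\ge2$, the $k$-ary layers of $\cV$ can always be obtained by iterating unary layers in the same $k$ variables if and only if $\cV$ consists of regular languages. This holds even if the unary layers use arbitrary quantifiers and numerical predicates and bind each variable many times. If some syntactic monoid of $\cV$ has an element of infinite order, as happens for majority, then layers of arity $k-1$ do not suffice either.
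\end{abstract}

\section{Introduction}

Much of the algebraic theory of logic on words rests on the fact that adding a layer of quantifiers amounts to forming a two-sided semidirect product of recognizers~\cite{TT}. For regular languages, the profinite form of this product is described by the Decomposition Theorem of Almeida and Weil~\cite{AW}. For arbitrary languages the role of profinite monoids is played by \emph{Boolean spaces with internal monoids}~\cite{GPR16}, and the corresponding theorem is due to Borlido and Gehrke~\cite[Theorem~6.9]{BG}. They start from an lp-variety $\cV$ and a suitable Boolean algebra $\cD$ of languages in one free variable. They build a \bim{} whose monoid is a semidirect product and whose space is a product of two dual spaces. It recognizes exactly the Boolean algebra $\cV\circ\cD$ obtained by quantifying that variable.

The quantifiers in that theorem bind a single variable, whereas those that describe complexity classes often bind several. Over first-order logic with order, the majority of pairs defines uniform $\mathrm{TC}^0$~\cite{BIS}, and unary majority does not~\cite{LMSV}. Likewise, context-free quantifiers of arbitrary arity define $\mathrm{LOGCFL}$, and unary ones do not~\cite{LMSV}.

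In this paper we remove the restriction on the arity. We prove a Decomposition Theorem for Lindstr\"om quantifiers of every arity $k$ (Theorem~\ref{t:dec}), whose case $k=1$ is the theorem of Borlido and Gehrke, and we show that its hypothesis cannot be weakened. One may then ask whether the same languages could be reached by applying the unary theorem repeatedly to the $k$ variables. For the $k$-ary quantifiers given by a variety of languages, we prove that this is always possible exactly when the variety consists of regular languages (Theorem~\ref{t:reg}). Thus the extension is needed for every variety that lies beyond the profinite setting.

Several earlier constructions are related to ours. Gehrke, Petri\c san and Reggio~\cite{GPR16,GPR17} describe the effect on \bim{}s of unary quantifiers given by finite semirings. Krebs, Lange and Reifferscheid~\cite{KLR} characterize $\mathrm{TC}^0$ by block products of typed monoids, which also correspond to unary quantifiers. Dawar and Evans~\cite{DE} bring $\mathrm{NC}^1$ into that framework by replacing finite monoid quantifiers of higher arity with nested unary ones. Their result is the positive half of Theorem~\ref{t:reg}; the converse is what is new here. Its closest relative is the theorem of Chattopadhyay et al.~\cite{CKKSTT} that a language with a neutral letter and bounded multiparty communication complexity is regular. In the protocols that arise here, however, neither the number of players nor the total communication is bounded. Our proof borrows two ideas: the finiteness argument behind the block pumping lemma of Ehrenfeucht, Parikh and Rozenberg~\cite{EPR}, and the use of a product bound to absorb a few bits of help, as in Nisan, Rudich and Saks~\cite{NRS}.

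Section~\ref{s:prelim} fixes notation. Section~\ref{s:tables} introduces \emph{tables}, the objects read by a $k$-ary quantifier, and their \emph{lp-varieties}. In Section~\ref{s:conv} we define the \emph{convolution product} and prove the Decomposition Theorem. Most of the work is in Section~\ref{s:iter}, where we compare this product with iterated semidirect products and, more generally, with layers of smaller arity. In Section~\ref{s:ex} we compute the product for counting and majority quantifiers, and we show that the number of variables in Theorem~\ref{t:reg} is optimal.

\section{Preliminaries}\label{s:prelim}

We assume familiarity with Stone duality. Alphabets are nonempty. We fix $k\ge1$, write $[k]=\{1,\dots,k\}$, and identify $n\in\N$ with $\{0,\dots,n-1\}$.

\subsection{Boolean spaces with internal monoids}

A \bim{} is a triple $(N,\iota,X)$, where $N$ is a monoid, $X$ is a Boolean space and $\iota\colon N\to X$ is an injection with dense image, such that left and right multiplication by each element of $N$ extend to continuous self-maps of $X$. By density these maps form a biaction. The languages \emph{recognized via} a homomorphism $h\colon A^*\to N$ are the preimages under $\iota\circ h$ of the clopen subsets of $X$. The following is standard; compare~\cite[Section~4.1]{BG}.

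\begin{lemma}\label{l:bim}
Let $H$ be a monoid and $\eta\colon H\to X$ a map with dense image into a Boolean space. Let $\cB$ consist of the preimages under $\eta$ of clopen sets. The inclusion $\eta[H]\subseteq X$ has a \bim{} structure making $\eta$ a homomorphism if and only if $\cB$ is closed under left and right quotients by elements of $H$.
\end{lemma}
\begin{proof}
Given such a structure, $p^{-1}\eta^{-1}(U)=\eta^{-1}(\lambda^{-1}(U))$, where $\lambda$ extends left multiplication by $\eta(p)$, and similarly on the right. Conversely, by density $\cB$ is isomorphic to the algebra of clopens of $X$. So the quotient operations are dual to continuous maps $\lambda_p,\rho_q\colon X\to X$ with $\lambda_p(\eta(q))=\eta(pq)=\rho_q(\eta(p))$. These equalities show that $\eta(pq)$ depends only on $\eta(p)$ and $\eta(q)$, and that the resulting multiplication has the required extensions.
\end{proof}

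\subsection{Varieties of languages}

An \emph{lp-variety} $\cV$ assigns to each finite alphabet $C$ a Boolean algebra $\cV(C)\subseteq\cP(C^*)$, and is closed under quotients and under preimages by length-preserving homomorphisms. It is a \emph{variety} if it is closed under preimages by all homomorphisms. Its languages need not be regular. A letter $\nl$ is \emph{neutral} for a language if inserting or deleting it never affects membership. Adding a neutral letter to a language of a variety gives a language of the same variety.

\subsection{Marked words}

A \emph{placement of sort $S\subseteq[k]$ in $n$} is a map $f\colon S\to n$. Let $e$ and $f$ be placements of disjoint sorts in $m$ and in $n$. We write $e\oplus f$ for the placement in $m+n$ that agrees with $e$ on $\dom e$ and with $m+f$ on $\dom f$. Every placement in $m+n$ has exactly one such expression.

For a finite alphabet $A$, let $A_S$ be the set of \emph{marked words} $(w,f)$, where $w\in A^*$ and $f$ is a placement of sort $S$ in $|w|$. Thus $A_\emptyset=A^*$. Marked words of disjoint sorts are multiplied by $(u,e)(w,f)=(uw,e\oplus f)$.

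\begin{definition}
A \emph{$k$-system} over $A$ is a family $\cD$ of Boolean subalgebras $\cD_S\subseteq\cP(A_S)$, for $S\subseteq[k]$, such that $u^{-1}L$ and $Lu^{-1}$ belong to $\cD_S$ whenever $R\cap S=\emptyset$, $u\in A_R$ and $L\in\cD_{R\cup S}$.
\end{definition}

The $1$-systems are the pairs $(\cD_0,\cD_1)$ to which the theorem of Borlido and Gehrke applies~\cite[Lemma~4.6]{BG}. Given a $k$-system, let $X_S$ be the dual space of $\cD_S$, let $\pi\colon A_S\to X_S$ be the canonical map, and let $M_S$ be its image, which is dense. As in Lemma~\ref{l:bim}, the duals of the quotient operations satisfy $\lambda_u(\pi(v))=\pi(uv)=\rho_v(\pi(u))$. Hence $\pi(u)\pi(v)=\pi(uv)$ defines associative products $M_R\times M_S\to M_{R\cup S}$ for disjoint $R$ and $S$. Multiplication by $t\in M_R$ on either side extends to continuous maps $\lambda_t,\rho_t\colon X_S\to X_{R\cup S}$.

\section{Languages of tables}\label{s:tables}

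\subsection{Tables and borders}

A \emph{sorted alphabet} is a family $C=(C_S)_{S\subseteq[k]}$ of nonempty sets with $C_\emptyset=\{*\}$. A \emph{table of size $n$} over $C$ is a function $p$ on the placements in $n$ with $p(f)\in C_{\dom f}$. We write $\Tab(C)$ for the set of all tables. For $k=1$ tables are words. In general, a finite ordered structure with relations of arity at most $k$ is a table, the $r$-ary relations being stored in sort $[r]$. A Lindstr\"om quantifier of arity $k$ on ordered structures is therefore a set of tables.

A quotient of a language of words describes what happens when fixed positions are added at one end. For tables we must also say how the new positions relate to the old ones. A \emph{border} $b$ of width $m$ from $C$ to $B$ consists of a map
\[
b_{e,S}\colon C_S\to B_{\dom e\,\cup\, S}
\]
for each placement $e$ in $m$ and each $S$ disjoint from $\dom e$. It turns a table $p\in\Tab(C)$ of size $n$ into two tables $bp,pb\in\Tab(B)$ of size $m+n$, given by
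\[
(bp)(e\oplus f)=(pb)(f\oplus e)=b_{e,\dom f}(p(f)).
\]
A border of width $0$ is just a family of maps $C_S\to B_S$, and is called a \emph{relabelling}.

\begin{definition}
A \emph{$k$-ary lp-strain} $\cQ$ assigns to each finite sorted alphabet $C$ a Boolean algebra $\cQ(C)\subseteq\cP(\Tab(C))$, and is closed under preimages by relabellings. It is a \emph{$k$-ary lp-variety} if it is closed under preimages by $p\mapsto bp$ and $p\mapsto pb$ for all borders $b$.
\end{definition}

For $k=1$ these maps have the form $p\mapsto u\,g(p)$ and $p\mapsto g(p)\,u$, with $u$ a word and $g$ a length-preserving homomorphism. So the $1$-ary lp-varieties are the usual lp-varieties. Any collection of $k$-ary quantifiers generates a $k$-ary lp-variety.

\subsection{Profinite alphabets and layers of quantifiers}

Let $\cQ$ be a $k$-ary lp-strain and $Y$ a sorted alphabet of Boolean spaces. We let $\cQ(Y)$ consist of the sets $c^{-1}(K)\subseteq\Tab(Y)$, where $c\colon Y\to C$ is a continuous relabelling into a finite sorted alphabet and $K\in\cQ(C)$. Any two such relabellings factor through their product, so $\cQ(Y)$ is a Boolean algebra. Its dual space is denoted by $X_{\cQ(Y)}$.

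A \emph{colouring} for a $k$-system $\cD$ is a family $\gamma$ of maps $A_S\to C_S$ into a finite sorted alphabet, with fibres in $\cD_S$. It assigns to each word $w$ the table $\gamma(w)\colon f\mapsto\gamma(w,f)$ of size $|w|$.

\begin{definition}
The Boolean algebra $\cQ\circ\cD\subseteq\cP(A^*)$ is generated by $\cD_\emptyset$ and the languages $\{w\mid\gamma(w)\in K\}$, where $\gamma$ is a colouring for $\cD$ with values in some $C$, and $K\in\cQ(C)$.
\end{definition}

\section{Convolution products}\label{s:conv}

Fix a $k$-system $\cD$ and a $k$-ary lp-strain $\cQ$. Let $Y$ be the sorted alphabet with $Y_S=X_S$ for $S\neq\emptyset$.

An element of size $n$ of the \emph{convolution product} $\Conv(M)$ is a function $p$ on the placements in $n$ with $p(f)\in M_{\dom f}$. It consists of an element $p(\emptyset)\in M_\emptyset$ and a table $p^\circ\in\Tab(Y)$ with entries in the sets $M_S$. The product of $p$, of size $m$, and $q$, of size $n$, has size $m+n$ and is given by
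\begin{equation}\label{e:conv}
(pq)(e\oplus f)=p(e)\,q(f).
\end{equation}
This product is associative. Its identity has size $0$ and takes as its value the identity of $M_\emptyset$. By~\eqref{e:conv}, the map
\[
\tau\colon A^*\to\Conv(M),\qquad \tau(w)(f)=\pi(w,f),
\]
is a homomorphism. We also define
\[
\eta\colon\Conv(M)\to X_{\cQ(Y)}\times X_\emptyset,\qquad
\eta(p)=\bigl(\{K\in\cQ(Y)\mid p^\circ\in K\},\;p(\emptyset)\bigr).
\]
Each entry of sort $S$ of a table in $c^{-1}(K)$ can be replaced by an element of $M_S$ in the same fibre of $c$. Hence $\eta$ has dense image. The Boolean algebra $\cB$ of preimages of clopen sets under $\eta$ is generated by the sets
\begin{equation}\label{e:gen}
\{q\mid q(\emptyset)\in U\}\qquad\text{and}\qquad\{q\mid c(q^\circ)\in K\},
\end{equation}
where $U\subseteq X_\emptyset$ is clopen, $c\colon Y\to B$ is a continuous relabelling with $B$ finite, and $K\in\cQ(B)$.

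\begin{lemma}\label{l:quot}
If $\cQ$ is a $k$-ary lp-variety, then $\cB$ is closed under quotients.
\end{lemma}
\begin{proof}
By symmetry it suffices to consider the left quotients of the sets~\eqref{e:gen} by an element $p$, say of size $m$. For the first set, the quotient is $\{q\mid q(\emptyset)\in\lambda_{p(\emptyset)}^{-1}(U)\}$.

For the second, consider the finitely many continuous maps
\[
c\circ\lambda_{p(e)}\colon X_S\to B_{\dom e\,\cup\, S},
\]
where $e$ is a placement in $m$, the sort $S$ is disjoint from $\dom e$, and $c$ is taken to be constant on $X_\emptyset$. For $S\ne\emptyset$, let $d_S\colon X_S\to C_S=\prod_e B_{\dom e\,\cup\, S}$ have these maps as components, and let $b_{e,S}$ be the projections. The $d_S$ form a continuous relabelling $d\colon Y\to C$. For $S=\emptyset$, partition $X_\emptyset$ into finitely many clopen sets $U$ on which all the maps are constant. For each $U$, these constants and the projections $b_{e,S}$ form a border $b^U$ from $C$ to $B$. By~\eqref{e:conv},
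\[
c((pq)^\circ)=b^U d(q^\circ)\qquad\text{whenever }q(\emptyset)\in U.
\]
The set $K_U=\{t\in\Tab(C)\mid b^Ut\in K\}$ belongs to $\cQ(C)$. The quotient is the finite union of the sets $\{q\mid q(\emptyset)\in U,\ d(q^\circ)\in K_U\}$, and so it belongs to $\cB$.
\end{proof}

\begin{lemma}\label{l:nec}
If $\cB$ is closed under quotients for every $k$-system over every finite alphabet, then $\cQ$ is a $k$-ary lp-variety.
\end{lemma}
\begin{proof}
Let $b$ be a border of width $m$ from $C$ to $B$, and let $K\in\cQ(B)$. Take for $A$ the disjoint union of the sets $C_S$ and the set of placements in $m$. Let $\cD_S=\cP(A_S)$, so that $M_S=A_S$ and every map from $A_S$ to a finite set extends continuously to $X_S$. For $a\in A$, write $a_S$ for the one-letter word $a$ marked by all of $S$.

Define $p\in\Conv(M)$ of size $m$ by $p(e)=e_{\dom e}$. For $t\in\Tab(C)$, let $\hat t(f)=t(f)_{\dom f}$ if $f\ne\emptyset$, and let $\hat t(\emptyset)$ be the empty word. The marked word $(p\hat t)(e\oplus f)$ determines $e$, $\dom f$ and $t(f)$. So there is a continuous relabelling $c\colon Y\to B$ with $c((p\hat t)^\circ)=bt$ for all $t$. By hypothesis, $\{t\mid bt\in K\}$ is then the preimage of a member of $\cB$ under $t\mapsto\hat t$.

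All such preimages lie in $\cQ(C)$. Indeed, the first set in~\eqref{e:gen} pulls back to $\emptyset$ or $\Tab(C)$, and the second to the preimage of a member of $\cQ$ under a relabelling. The argument for $t\mapsto tb$ is symmetric.
\end{proof}

We can now state the Decomposition Theorem. Let $\iota$ denote the inclusion of $\eta[\Conv(M)]$ in $X_{\cQ(Y)}\times X_\emptyset$.

\begin{theorem}\label{t:dec}
Let $\cQ$ be a $k$-ary lp-variety. For every $k$-system $\cD$, the multiplication~\eqref{e:conv} induces a \bim{}
\[
\mathbf R_{\cQ\circ\cD}=\bigl(\eta[\Conv(M)],\ \iota,\ X_{\cQ(Y)}\times X_\emptyset\bigr),
\]
and the languages that it recognizes via $h=\eta\circ\tau$ are exactly those of $\cQ\circ\cD$. Conversely, a $k$-ary lp-strain for which~\eqref{e:conv} induces such a \bim{} for every $\cD$ is a $k$-ary lp-variety.
\end{theorem}
\begin{proof}
The first and last assertions follow from Lemmas~\ref{l:bim}, \ref{l:quot} and~\ref{l:nec}. The languages recognized via $h$ form the Boolean algebra generated by the preimages under $\tau$ of the sets~\eqref{e:gen}. Sets of the first kind give $\cD_\emptyset$. By duality the colourings for $\cD$ are the maps $c\circ\pi$ with $c$ continuous, so sets of the second kind give the remaining generators of $\cQ\circ\cD$.
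\end{proof}

In particular $\cQ\circ\cD$ is closed under quotients, and its dual space is the closure of $h[A^*]$. When $k=1$ and $T=M_{\{1\}}$, formula~\eqref{e:conv} reads
\[
(t_1\cdots t_r,\,m)\,(t'_1\cdots t'_s,\,m')=\bigl((t_1m')\cdots(t_rm')(mt'_1)\cdots(mt'_s),\ mm'\bigr).
\]
Thus $\Conv(M)$ is the semidirect product $T^*{**}M_\emptyset$, and we recover~\cite[Theorem~6.9]{BG}.

\begin{remark}
The proof in~\cite{BG} passes through the identification of $\beta(Y^*)\times X$ with the Banaschewski compactification of $Y^*\times X$ (Corollary~3.7 there). This fails for infinite $X$: if the $U_n\subseteq X$ are distinct clopen sets, then $\bigcup_n Y^n\times U_n$ is clopen and is not a finite union of rectangles. The argument above does not use it, so their theorem is unaffected.
\end{remark}

\section{Iterated semidirect products}\label{s:iter}

From now on $k\ge2$. For a table $p$, let $\lex(p)$ be the word that lists its entries of sort $[k]$ in the lexicographic order of $k$-tuples. This is the usual way to let a language act as a $k$-ary quantifier~\cite{BIS,LMSV}. Given a variety $\cV$ and a $k$-system $\cD$, the \emph{$k$-ary layer} $\cV\odot_k\cD$ consists of the languages
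\[
\{w\mid\lex(\gamma(w))\in K\},
\]
where $\gamma$ is a colouring for $\cD$ and $K$ belongs to $\cV$. These languages are recognized by $\mathbf R_{\cQ\circ\cD}$, for the $k$-ary lp-variety $\cQ$ generated by the sets $\lex^{-1}(K)$.

The unary theorem may instead be applied to the variables $x_k,\dots,x_1$ in turn, those not yet bound being stored in the alphabet as in~\cite[Section~5.3]{BG}. The resulting iterated semidirect product recognizes the languages defined from $\cD$ by nested unary quantifiers. We allow much more general iterations. For $1\le j<k$, let $\cL_j(\cD)$ be the class of languages defined by sentences of the following logic, whose only variables are $x_1,\dots,x_k$.
\begin{enumerate}
\item Each member of each $\cD_S$ is a predicate, which may be applied to any variables. So is each \emph{numerical predicate}, that is, each condition on the values of the variables and the length of the word.
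\item Boolean combinations of formulas are formulas.
\item Any quantifier may be applied to finitely many formulas $\psi_1,\dots,\psi_r$, binding in all of them one nonempty set $T$ of at most $j$ variables. The truth value of the result at an assignment $f$ is a function of the table of truth values of the $\psi_i$ at the assignments that agree with $f$ outside $T$.
\end{enumerate}
A variable may be bound any number of times. For $k=2$ and $j=1$, this is the kind of iteration that gives the weakly iterated block products of~\cite{ST}.

\subsection{Protocols}

Let $G\subseteq\N^k$ be finite and let $C$ be a finite alphabet. An \emph{input} is a map $P\colon G\to C$, and $\lex(P)\in C^*$ lists its values in lexicographic order. A \emph{player} is a restriction $F$ of a tuple of $G$ to at least $k-j$ and at most $k-1$ coordinates. It \emph{sees} the values of $P$ at the tuples extending $F$.

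In each round of a \emph{protocol}, all players simultaneously announce one bit. Each bit is a function of what the player sees and of all announcements of earlier rounds. The list of all announcements is the \emph{transcript}. For $k=2$ this is a one-bit version of the broadcast congested clique~\cite{DKO}.

For $K\subseteq C^*$, let $\cost_j(K)$ be the least $r$ such that, for every finite $G$, there is an $r$-round protocol whose transcript determines whether $\lex(P)\in K$. If there is no such $r$, the cost is infinite. Note that translating $G$ changes neither its order nor what its players see.

\begin{lemma}\label{l:cost}
For $K,K'\subseteq C^*$, $u,v\in C^*$ and $B\subseteq C$, we have
\[
\cost_j(K\mathbin{\triangle}K')\le\cost_j(K)+\cost_j(K'),\qquad \cost_j(u^{-1}Kv^{-1})\le\cost_j(K),
\]
and the cost of $K\cap B^*$, as a language over $B$, is at most that of $K$.
\end{lemma}
\begin{proof}
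For the symmetric difference, run one protocol after the other. The last claim is clear. For the quotient, translate $G$ and add diagonal tuples $(t,\dots,t)$: take $|u|$ of them with $t$ below all coordinates occurring in $G$, and $|v|$ of them with $t$ above. Label these tuples by the letters of $u$ and $v$, and take a protocol for $K$ on the enlarged set. Every player fixes at least one coordinate, so the new players see only the fixed labels. Their announcements are therefore functions of the earlier announcements of the old players, and may be omitted.
\end{proof}

\begin{lemma}\label{l:sim}
Let $K\in\cV(C)$ have a neutral letter $\nl$. If $\cV\odot_k\cD\subseteq\cL_j(\cD)$ for every $k$-system $\cD$, then $\cost_j(K)$ is finite.
\end{lemma}
\begin{proof}
Take $A=C$, and read a word of length $m^k$ as the lexicographic listing of an array indexed by $\{0,\dots,m-1\}^k$. For $c\ne\nl$, let $L_c\subseteq A_{[k]}$ consist of the $(w,f)$ such that $|w|$ is a $k$-th power and the array of $w$ has an entry at $f$, equal to $c$. Let $\cD_S$ be generated by the sets $u^{-1}L_cv^{-1}$, where $u$ and $v$ are marked words whose sorts, together with $S$, partition $[k]$. This defines a $k$-system. Colour $L_c$ by $c$, and the rest of $A_{[k]}$ by $\nl$. By hypothesis, the language obtained from this colouring and $K$ is defined by a sentence $\varphi$ of the logic above. We may assume that its predicates from $\cD$ are generators $u^{-1}L_cv^{-1}$.

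Let $G$ be given. After a translation, the $k$ coordinates of its tuples range over pairwise disjoint sets. Choose $m$ larger than all these coordinates. For an input $P$, let $w_P$ be the word of length $m^k$ whose array is $P$ on $G$ and $\nl$ elsewhere. Then $w_P\models\varphi$ if and only if $\lex(P)\in K$. The gaps between $k$-th powers tend to infinity. So, for $m$ large, each generator in $\varphi$ with $|u|+|v|>0$ is false on all words of length $m^k$. The only atoms of $\varphi$ whose values can depend on $P$ are thus those of the form $L_c(x_{\sigma(1)},\dots,x_{\sigma(k)})$.

We treat the quantified subformulas of $\varphi$ from the inside out, and make the truth value of each, at every assignment, a function of the transcript. Let $\theta$ be the next one, binding $T$, and let $f$ be an assignment. To evaluate $\theta$ at $f$, it suffices to know the transcript so far and the values $P(f'\circ\sigma)$, where $f'$ agrees with $f$ outside $T$ and $f'\circ\sigma\in G$. If there are no such $f'$ and $\sigma$, nothing need be announced.

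Otherwise $\sigma$ is a permutation, because the entries of a tuple of $G$ are distinct. The values of $f$ outside $T$ are then $k-|T|$ distinct entries of $f'\circ\sigma$. Since the coordinates have disjoint ranges, these values determine a player $F$, independent of $f'$ and $\sigma$, which sees all the required values of $P$. Each player arises in this way from at most $k!$ assignments of the variables outside $T$. So $k!$ rounds suffice for $\theta$, and $\cost_j(K)$ is at most $k!$ times the number of quantifiers in $\varphi$.
\end{proof}

\subsection{Sums over a box}

We next consider an auxiliary problem. Fix $r,N\ge1$ and put $a=4^r$. A \emph{box} of dimension $d$ is a nonempty set $I=b_1\times\dots\times b_d\subseteq\N^d$. An input is now an element $s$ of $\Omega=\{0,\dots,a\}^I$, and we write $\Sigma s=\sum_{i\in I}s_i$. A \emph{speaker} is a restriction of an element of $I$ to any set of coordinates, possibly empty. It sees the $s_i$ for all $i$ extending it.

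A \emph{box protocol} has $r$ rounds and is otherwise defined as before, except for the length of the announcements. In each round, the speakers that fix all $d$ coordinates announce two bits each, and the others announce $N$ bits each.

\begin{lemma}\label{l:sum}
For every $d\ge0$ there is a box of dimension $d$ on which every box protocol gives the same transcript to two inputs $s,s'$ with $\Sigma s\ne\Sigma s'$.
\end{lemma}
\begin{proof}
For $d=0$ there is one speaker. There are at most $4^r=a$ transcripts and $a+1$ inputs, with distinct sums.

Suppose that $I'$ has the property, and let $\Omega'$ be its set of inputs. We show that $I=b\times I'$ has it for large $b$. For $z$ on the unit circle and a set $E$ of inputs, put
\[
\|E\|_z=\Bigl|\sum_{s\in E}z^{\Sigma s}\Bigr|.
\]
A protocol partitions the inputs according to their transcripts. Its \emph{weight} at $z$ is the sum of $\|E\|_z$ over the classes $E$. Let $\beta(z)|\Omega'|$ be the largest weight at $z$ of a box protocol on $I'$. Since $\Omega'$ has finitely many partitions, $\beta$ is well defined and continuous, and $0\le\beta\le1$. Every protocol on $I'$ has a class containing two different sums. Hence $\beta(z)<1$ whenever $z$ is not a root of unity. By dominated convergence,
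\begin{equation}\label{e:lim}
\int\beta(z)^b\,dz\longrightarrow0\qquad(b\to\infty),
\end{equation}
where $dz$ is the uniform probability measure on the circle.

We have $\Omega=(\Omega')^b$. The speakers of $I$ that fix the first coordinate form $b$ copies of the speakers of $I'$, each copy seeing only its own factor. Call the remaining speakers \emph{outer}. The total number $\nu$ of bits that they announce does not depend on $b$. Given a box protocol $\Pi$ on $I$ and $\sigma\in\{0,1\}^\nu$, let $\Pi_\sigma$ be the protocol in which the outer speakers announce $\sigma$ whatever the input, and the others follow $\Pi$. We claim that
\begin{equation}\label{e:prod}
\text{the weight of $\Pi_\sigma$ at $z$ is at most }\beta(z)^b\,|\Omega|.
\end{equation}

To see this, define $v_t(E)$ for $E\subseteq\Omega'$ as follows. Let $v_0(E)=\|E\|_z$. Let $v_{t+1}(E)$ be the maximum of $\sum_{E'}v_t(E')$ over all partitions $\{E'\}$ of $E$ that one round of announcements on $I'$ can induce. Choosing a maximizing round after each history gives an optimal protocol, so $v_r(\Omega')=\beta(z)|\Omega'|$. In $\Pi_\sigma$, the inputs with a given history form a product $E_1\times\dots\times E_b$, and the next round partitions each factor separately. Moreover $\|E_1\times\dots\times E_b\|_z=\prod_l\|E_l\|_z$. By induction on the number $t$ of remaining rounds, the final classes inside this product have total weight at most $\prod_l v_t(E_l)$. For $t=r$ this is~\eqref{e:prod}.

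Now suppose that some integer-valued function $g$ of the transcript of $\Pi$ always equals $\Sigma s$. Extend $g$ arbitrarily to all strings of announcements. For any set $E$ of inputs and any integer $n$,
\[
|\{s\in E\mid\Sigma s=n\}|=\int\sum_{s\in E}z^{\Sigma s-n}\,dz\le\int\|E\|_z\,dz.
\]
Sum this over the classes of $\Pi_\sigma$ and use~\eqref{e:prod}. It follows that $g$, applied to the transcript of $\Pi_\sigma$, is correct on at most $|\Omega|\int\beta(z)^b\,dz$ inputs. But every input has the same transcript under $\Pi$ as under some $\Pi_\sigma$. Therefore $1\le2^\nu\int\beta(z)^b\,dz$, which by~\eqref{e:lim} is false for large $b$.
\end{proof}

\subsection{Languages of bounded cost}

\begin{lemma}\label{l:short}
For each $r\ge1$ there is an integer $\ell$, depending only on $r$ and $k$, with the following property. Let $K\subseteq C^*$ be nonempty, with neutral letter $\nl$ and $\cost_j(K)\le r$. If $j=1$, or if $C=\{c,\nl\}$, then $K$ contains a word of length less than $\ell$.
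\end{lemma}
\begin{proof}
Let $a=4^r$ and $N=2(a+1)$. Take the box $I$ of dimension $k-1$ given by Lemma~\ref{l:sum}, and put $\ell=a|I|$. Suppose that a shortest word of $K$ has length at least $\ell$, and write it as $wv$ with $|w|=\ell$. It does not contain $\nl$. By Lemma~\ref{l:cost} we may replace $K$ by $Kv^{-1}$. Then $w\in K$, and every word of $K$ has at least $\ell$ letters other than $\nl$. Cut $w$ into consecutive factors $w_i$ of length $a$, indexed by $I$ in lexicographic order.

For $\varepsilon\in\{0,1\}$, $i\in I$ and $0\le t<a$, define
\[
\langle\varepsilon,i,t\rangle=
\begin{cases}
(i_1,\dots,i_{k-2},\,2i_{k-1}+\varepsilon,\,2t+\varepsilon)&\text{if }j=1,\\
(2i_1+\varepsilon,\dots,2i_{k-1}+\varepsilon,\,2t+\varepsilon)&\text{if }j>1.
\end{cases}
\]
Let $G$ be the set of these tuples, divided into two halves according to $\varepsilon$. In both cases each player fixes a coordinate whose parity is $\varepsilon$, so it sees only one half. For $s,s'\in\{0,\dots,a\}^I$, define an input $P_{s,s'}$ as follows. The $t$-th letter of $w_i$ is placed at $\langle0,i,t\rangle$ if $t<s_i$, and at $\langle1,i,t\rangle$ if $t\ge s'_i$. All other values are $\nl$. The number of non-neutral values of $P_{s,s'}$ is
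\begin{equation}\label{e:len}
\ell+\Sigma s-\Sigma s'.
\end{equation}
Erasing $\nl$ from $\lex(P_{s,s})$ gives $w$. For $j=1$ this holds because $G$ is ordered first by $i$, then by $\varepsilon$, then by $t$. For $j>1$ it holds because $w=c^\ell$.

Take an $r$-round protocol for $K$ on $G$, and run it on the inputs $P_{s,s}$. The view of a player depends only on the $s_i$ with $i$ extending a certain speaker, namely the one given by those of the first $k-1$ coordinates that the player fixes. At most $2(a+1)$ players correspond to each speaker: there are two halves, and $t$ is either free or has one of $a$ values. No player fixes all $k$ coordinates, so only two players correspond to a speaker that fixes all $k-1$. We have thus obtained a box protocol on $I$.

By Lemma~\ref{l:sum}, there are $s,s'$ with $\Sigma s<\Sigma s'$ such that $P_{s,s}$ and $P_{s',s'}$ have the same transcript. In $P_{s,s'}$ each player has the same view as in one of these two inputs. By induction on the rounds, $P_{s,s'}$ has that transcript too. So $\lex(P_{s,s'})\in K$. By~\eqref{e:len}, this word has fewer than $\ell$ non-neutral letters, a contradiction.
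\end{proof}

\begin{proposition}\label{p:fin}
Suppose that $j=1$ or $C=\{c,\nl\}$. For each $r$, only finitely many languages $K\subseteq C^*$ with neutral letter $\nl$ satisfy $\cost_j(K)\le r$.
\end{proposition}
\begin{proof}
The symmetric difference of two such languages has $\nl$ as a neutral letter and cost at most $2r$. By Lemma~\ref{l:short}, there is an $\ell$ such that any two of them that agree on the words of length less than $\ell$ are equal.
\end{proof}

We now have all that is needed for the second main result.

\begin{theorem}\label{t:reg}
Let $\cV$ be a variety of languages and $k\ge2$. The following are equivalent.
\begin{enumerate}
\item All languages of $\cV$ are regular.
\item For every $k$-system $\cD$, each language of $\cV\odot_k\cD$ is defined from $\cD$ by $k$ nested layers of unary quantifiers from $\cV$, binding $x_k,\dots,x_1$ in turn.
\item For every $k$-system $\cD$, we have $\cV\odot_k\cD\subseteq\cL_1(\cD)$.
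\end{enumerate}
\end{theorem}
\begin{proof}
$(a)\Rightarrow(b)$: This is the collapse of Dawar and Evans~\cite{DE}, whose short proof we include. Let $\mu\colon C^*\to H$ be the syntactic homomorphism of $K\in\cV(C)$. As $H$ is finite, each fibre of $\mu$ is a Boolean combination of quotients of $K$. Choose a homomorphism $H^*\to C^*$ sending each letter to one of its $\mu$-preimages. Taking preimages under it shows that, for each $g\in H$, the words over $H$ with product $g$ form a language of $\cV$. Given a colouring, let $g_i(x_1,\dots,x_i)$ be the product in $H$, in lexicographic order, of the $\mu$-images of the colours of the tuples beginning with $x_1,\dots,x_i$. Then $g_{i-1}=\prod_{x_i}g_i$, so the fibres of $g_{i-1}$ are obtained from those of $g_i$ by unary quantifiers from $\cV$. The last quantifier tests whether $g_0\in\mu[K]$.

$(b)\Rightarrow(c)$ is immediate.

$(c)\Rightarrow(a)$: Let $K$ belong to $\cV$. Adding a neutral letter does not affect regularity, so we may assume that $K$ has one. By Lemma~\ref{l:sim}, $\cost_1(K)$ is finite. All quotients $u^{-1}K$ have the same neutral letter and, by Lemma~\ref{l:cost}, no larger cost. By Proposition~\ref{p:fin} there are finitely many of them, so $K$ is regular.
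\end{proof}

Under a mild hypothesis, quantifiers of arity $k-1$ do not help either.

\begin{theorem}\label{t:hier}
Let $\cV$ be a variety containing a language whose syntactic monoid has an element with infinitely many distinct powers. For every $k\ge2$ there is a $k$-system $\cD$ with $\cV\odot_k\cD\not\subseteq\cL_{k-1}(\cD)$.
\end{theorem}
\begin{proof}
By taking a preimage under a homomorphism, we find a language $K\in\cV(C)$ with a neutral letter $\nl$ and a letter $c$ whose powers are pairwise syntactically inequivalent. If the conclusion fails, then $\cost_{k-1}(K)$ is finite by Lemma~\ref{l:sim}. By Lemma~\ref{l:cost} and Proposition~\ref{p:fin}, there are only finitely many languages $u^{-1}Kv^{-1}\cap\{c,\nl\}^*$ with $u,v\in C^*$. Two distinct powers of $c$ belong to exactly the same ones. They are then syntactically equivalent, a contradiction.
\end{proof}

\begin{remark}
These theorems concern decompositions valid for every $\cD$, as the Decomposition Theorem is. A particular system may behave differently: if $\cD$ contains the letter predicates, an unrestricted unary quantifier defines any language. Also, Theorem~\ref{t:reg} does not extend from varieties to lp-varieties, as the languages depending only on length show. We do not know whether Theorem~\ref{t:hier} holds for $k\ge3$ when $\cV$ contains a non-regular language but all its syntactic monoids are torsion.
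\end{remark}

\section{Examples}\label{s:ex}

\subsection{Counting quantifiers}

Let $\cV$ be a variety of commutative languages. The \emph{content} of a table over $C$ is the multiset of its entries at nonempty placements. We view it as a commutative word over $\bigsqcup_{S\neq\emptyset}C_S$. Let $\cQ(C)$ consist of the sets of tables whose content lies in a given language of $\cV$.

The content of $bp$, and of $pb$, is obtained from that of $p$ in two steps: replace each $c\in C_S$ by $\sum_e b_{e,S}(c)$, and add the constant $\sum_{e\ne\emptyset}b_{e,\emptyset}(*)$. Since $\cV$ is a variety, $\cQ$ is a $k$-ary lp-variety. Erasing the sorts other than $[k]$ shows that $\cV\odot_k\cD\subseteq\cQ\circ\cD$. Taking contents presents $\cQ(Y)$ as a quotient of the algebra of word languages $\cV(Z)$ of~\cite[Section~3]{BG}, where $Z=\bigsqcup_{S\ne\emptyset}X_S$. So the space of $\mathbf R_{\cQ\circ\cD}$ is a closed subspace of $X_{\cV(Z)}\times X_\emptyset$.

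To describe the monoid, let $\N[M]$ be the semiring of finite formal sums of elements of $\bigsqcup_S M_S$, in which elements of overlapping sorts have product zero. For $p\in\Conv(M)$ put $[p]=\sum_f p(f)$. Then $\eta(p)$ depends only on $[p]$, and~\eqref{e:conv} gives $[pq]=[p][q]$.

\subsection{Majority quantifiers}

Let $\cV$ be the variety generated by $\{w\in\{a,b\}^*\mid |w|_a>|w|_b\}$. It contains the languages prescribing the number of occurrences of a letter, and finitely many points of a Boolean space can be separated by a clopen partition. Hence $\eta(p)=\eta(q)$ if and only if $[p]=[q]$. The monoid of $\mathbf R_{\cQ\circ\cD}$ is therefore the multiplicative submonoid $\{[p]\mid p\in\Conv(M)\}$ of $\N[M]$.

For the majority of pairs, write $[p]=(m,u,v,z)$ according to the sorts $\emptyset,\{1\},\{2\},\{1,2\}$. The product is
\[
(m,u,v,z)(m',u',v',z')=(mm',\ um'+mu',\ vm'+mv',\ zm'+mz'+uv'+vu').
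\]
Without the term $uv'+vu'$, this would be the multiplication of a semidirect product with $M_\emptyset$. That term counts the pairs with one position in each factor. Since the syntactic monoid of majority is $\mathbb Z$, Theorem~\ref{t:hier} applies to $\cV$ in every arity.

\subsection{One more variable}

Counting quantifiers also show that the bound of $k$ variables in Theorems~\ref{t:reg} and~\ref{t:hier} cannot be raised. The argument is a form of the usual reduction of iterated addition to counting; compare~\cite{BIS}.

\begin{proposition}
If $\cV$ is a variety of commutative languages, then each language of $\cV\odot_k\cD$ is definable from $\cD$ with numerical predicates, unary quantifiers and $k+1$ variables.
\end{proposition}
\begin{proof}
Words of bounded length are handled by naming each tuple with a numerical predicate. So let the length $n$ be large enough that $n^k$ has at most $q=\lfloor\sqrt n\rfloor$ binary digits. Fix a colour, and let $n_i(x_1,\dots,x_i)$ count the tuples of that colour beginning with $x_1,\dots,x_i$. Using one more variable $y$, we build formulas $\psi_i(x_1,\dots,x_i,y)$ saying that digit $y$ of $n_i$ is $1$.

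A quantifier binding $x$ can be told the value of another variable $z$ through the argument $x=z$. Thus binding $x_k$ yields $\psi_{k-1}$. Given $\psi_i$ with $1\le i<k$, binding $x_i$ yields a formula $\delta(x_1,\dots,x_{i-1},y,x_{i+1})$ saying that digit $x_{i+1}$ of the number of $x_i$ satisfying $\psi_i$ is $1$. This formula can hold only when $y,x_{i+1}<q$, and its values determine $n_{i-1}$. Hence the truth values of
\[
\exists y\,\exists x_{i+1}\ (x_i=qy+x_{i+1}\ \wedge\ \delta),
\]
as $x_i$ varies, also determine $n_{i-1}$, and binding $x_i$ gives $\psi_{i-1}$. Finally, a quantifier binding $y$ in the formulas $\psi_0$ for all colours reads the number of tuples of each colour. These numbers decide membership.
\end{proof}

\end{document}
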